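\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\h}[1]{\mathcal{#1}}
\newcommand{\tu}[1]{\mathbf{#1}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\re}{\operatorname{Re}}
\title{\normalsize\bf ON GLOBAL $J$-CONSERVATIVE SCATTERING SYSTEM\\
REALIZATION IN SEVERAL VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle\vspace{-1.5cm}
\begin{abstract}
\noindent We find all domains $\Gamma\subset\C^N$ containing $0$ such that
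every holomorphic operator-valued function on $\Gamma$ vanishing at $0$ is,
on the whole of $\Gamma$, the transfer function of a multiparametric
conservative scattering system with a Krein state space. They are the
domains whose envelope of holomorphy is schlicht and disjoint from its
reflection in the unit torus. On other domains the function must satisfy a
reflection identity. This identity is sufficient if the union of $\Gamma$
and its reflection is Stein, but not in general. For scalar functions that
are not rational in any variable we give a necessary and sufficient
condition on an arbitrary domain.
\end{abstract}
\setcounter{section}{-1}

\section{Introduction}\label{sec:intr}
By a theorem of T.Ya.~Azizov (see \cite{AI}), every germ of a holomorphic
operator-valued function at $0\in\C$ has a conservative realization with a
Krein state space. Related representations are due to A.~Dijksma, H.~Langer
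and H.~de~Snoo \cite{DLS} and, more recently, to D.~Alpay, F.~Colombo and
I.~Sabadini \cite{ACS}, who treat functions on a closed disk of radius less
than one. D.S.~Kalyuzhniy-Verbovetzky \cite{KV} extended Azizov's theorem to
$N$ variables: if $\theta$ is holomorphic on a neighbourhood $\Gamma$ of
$0\in\C^N$ and $\theta(0)=0$, then $\theta$ agrees with the transfer
function of a multiparametric $J$-conservative scattering system on some
unspecified smaller neighbourhood.

We ask when the passage to a smaller neighbourhood can be avoided. For the
unit polydisk and functions of the Agler--Schur class it can, even with
$J=I$ \cite{Ag,K1}. Without a conservation law, there are realizations on
prescribed plane domains \cite{GKL} and realizations of entire functions of
several, even non-commuting, variables \cite{AMS}. Rational functions of
several variables have realizations that respect their symmetries
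\cite{SW}, but these may have extra singularities. We know of no earlier
result giving $J$-conservative realizations of arbitrary functions on a
general pseudoconvex subdomain of the polydisk.

Our main theorem describes all domains on which the theorem of \cite{KV}
holds without shrinking. A pseudoconvex domain has this property exactly
when it is disjoint from its image under
$z\mapsto(1/\bar z_1,\ldots,1/\bar z_N)$. Nothing is assumed about the
boundary of the domain or the growth of the function. For domains that meet
their reflection we then ask which functions can be realized. The natural
guess is that a reflection identity is the only condition. We prove this
when the union of the domain and its reflection is Stein, disprove it in
general for every $N\ge2$, and identify the missing condition for scalar
functions. For $N=2$ it involves winding numbers on the torus.

The proof has three steps. First, we use Skoda's division theorem and a Fock
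space to linearize holomorphic functions on Stein open subsets of a product
of Riemann spheres. Points at infinity must be allowed, since the reflection
sends $0$ there. Second, we combine such a linearization with its adjoint to
realize holomorphic families of Lagrangian subspaces. Third, we construct
such a family from the given function. In the scalar criterion this last
step is a Hermitian and global counterpart of the description of
self-linked ideals by symmetric matrices, due to D.~Ferrand, G.~Valla, and
S.~Kleiman and B.~Ulrich (see \cite{KU}).

Section~\ref{sec:prelim} collects the definitions and the known results that
we use. The theorems are stated in Section~\ref{sec:main} and proved in
Section~\ref{sec:proofs}.

\section{Preliminaries on $J$-conservative scattering systems and Stein
sets}\label{sec:prelim}
All Hilbert spaces are separable. As in \cite{K1,KV}, a \emph{system}
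$\alpha=(N;\tu A,\tu B,\tu C,\tu D;\h X,\h U,\h Y)$ is given by bounded
operators
\[
G_k=\begin{pmatrix}A_k&B_k\\C_k&D_k\end{pmatrix}:
\h X\oplus\h U\to\h X\oplus\h Y\qquad(k=1,\ldots,N).
\]
Write $z\tu G=\sum z_kG_k$, and similarly for other tuples. The
\emph{resolvent set} $\rho(\alpha)$ consists of those $z\in\C^N$ for which
$I-z\tu A$ is invertible. On it the \emph{transfer function} is
\[
\theta_\alpha(z)=z\tu D+z\tu C(I-z\tu A)^{-1}z\tu B .
\]
Let $J=J^*=J^{-1}\in L(\h X)$, $J_1=J\oplus I_{\h U}$ and
$J_2=J\oplus I_{\h Y}$. The system is \emph{$J$-conservative} if
$\zeta\tu G$ is $(J_1,J_2)$-unitary for every $\zeta$ in the torus $\T^N$.
Equivalently,
\begin{equation}\label{eq:cons}
\sum_kG_k^*J_2G_k=J_1,\quad \sum_kG_kJ_1G_k^*=J_2,\quad
G_k^*J_2G_l=0,\quad G_kJ_1G_l^*=0\quad(k\ne l).
\end{equation}
A system $\widetilde\alpha$ with the same $\tu D,\h U,\h Y$ is a
\emph{dilation} of $\alpha$ if $\tu A,\tu B,\tu C$ are the compressions of
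$\widetilde{\tu A},\widetilde{\tu B},\widetilde{\tu C}$ to
$\h X\subset\widetilde{\h X}$ and, for each $z$, there is a decomposition
$\widetilde{\h X}=\h D_z\oplus\h X\oplus\h D_{*,z}$ with
\[
z\widetilde{\tu A}\h D_z\subset\h D_z,\quad
z\widetilde{\tu C}\h D_z=0,\quad
(z\widetilde{\tu A})^*\h D_{*,z}\subset\h D_{*,z},\quad
(z\widetilde{\tu B})^*\h D_{*,z}=0 .
\]

Put $\Sp=(\C\cup\{\infty\})^N$. The \emph{reflection} of $z\in\Sp$ is
$z^*=(1/\bar z_1,\ldots,1/\bar z_N)$, and we write $\infty=0^*$. A set $W$
is \emph{symmetric} if $W^*=W$. For an operator-valued function $f$ on $W$
put $f^\#(z)=f(z^*)^*$ on $W^*$. This operation preserves holomorphy, and we
also apply it to germs and to sheaves of ideals. A family of subspaces of a
Hilbert space is \emph{holomorphic} if it is locally the range of a
holomorphic projection-valued function.

We use Cartan's Theorems A and B, the standard extension theorems (which
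hold also for operator-valued functions), and the following facts.

\medskip\noindent\textbf{(A)} The set where a holomorphic function $f$ with
values in a Banach algebra is invertible is locally pseudoconvex, because
$\log\|f^{-1}\|$ is plurisubharmonic and tends to $+\infty$ at its boundary
(cf.\ \cite{Ya}). A locally pseudoconvex open subset of a Stein manifold,
for instance the complement of a hypersurface, is Stein \cite{DG}. A locally
pseudoconvex domain in $\Sp$ is Stein unless it contains a \emph{coordinate
sphere}, that is, a set obtained by fixing all variables but one \cite{Fu}.

\medskip\noindent\textbf{(B)} A holomorphic Banach vector bundle on a Stein
manifold has vanishing first cohomology \cite{Bu}. Hence a holomorphic
family of subspaces over a Stein manifold is the range of a globally defined
holomorphic projection-valued function \cite{Sh}.

\medskip\noindent\textbf{(C)} On a pseudoconvex open subset of $\C^n$, let
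$\psi,\psi_1,\ldots,\psi_N$ be smooth and plurisubharmonic, and let
$g_1,\ldots,g_N$ be holomorphic with nowhere dense common zero set. Put
$\gamma=\sum|g_k|^2e^{\psi_k}$ and let $m>N-1$. Then every holomorphic $f$
with $\int|f|^2\gamma^{-m-1}e^{-\psi}<\infty$ can be written as
$f=\sum g_kf_k$, with $f_k$ holomorphic and
$\int|f_k|^2e^{-\psi_k}\gamma^{-m}e^{-\psi}<\infty$. The integrals are taken
with respect to Lebesgue measure. This is Skoda's theorem \cite{Sk,De} for
the trivial bundle with the Nakano semipositive metric
$\operatorname{diag}(e^{-\psi_k})$.

\medskip\noindent\textbf{(D)} Let $\h O$ be the ring of holomorphic germs at
a point. Let $(r;u;y)$ be an $(n+2)\times(n+1)$ matrix over $\h O$ with last
two rows $u,y$, such that $p=\det(r;u)$ and $q=\det(r;y)$ are coprime. Let
$\h I$ and $\h I'$ be the ideals of maximal minors of $(r;u;y)$ and of $r$.
By the Hilbert--Burch theorem \cite[\S20.4]{Ei}, the columns of $(r;u;y)$
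form a basis of the relations among its signed maximal minors, and the same
holds for the rows of $r$. Moreover (see \cite{PS}),
\[
(p,q):\h I=\h I',\qquad\text{where }\h J:\h I=\{f:f\h I\subset\h J\}.
\]
Indeed, $\h I/(p,q)\cong\operatorname{coker}r=
\operatorname{Ext}^2(\h O/\h I',\h O)$. This module has annihilator $\h I'$,
because applying $\operatorname{Ext}^2(\cdot,\h O)$ again returns
$\h O/\h I'$. The converse part of the Hilbert--Burch theorem says that if
the columns of an $(n+2)\times(n+1)$ matrix form a basis of the relations
among $n+2$ germs, then these germs are its signed maximal minors times a
common factor in $\h O$.

\medskip\noindent\textbf{(E)} Let $(a,b):(\mathbb R^2,0)\to(\mathbb R^2,0)$
be a real analytic germ whose local algebra $\mathbb R\{t_1,t_2\}/(a,b)$ has
finite dimension. Then this algebra carries a linear functional $\ell$ such
that the form $\ell(fg)$ is nondegenerate and its signature is the local
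degree of $(a,b)$. This is the theorem of Eisenbud, Levine and
Khimshiashvili \cite{EL}.

\section{$J$-conservative realizations on a prescribed domain}
\label{sec:main}
From now on $\Gamma\subset\C^N$ is a connected open set containing $0$, and
$\theta:\Gamma\to L(\h U,\h Y)$ denotes a holomorphic function with
$\theta(0)=0$.

\begin{defn}
A system $\alpha$ is a \emph{realization of $\theta$ on $\Gamma$} if
$\Gamma\subset\rho(\alpha)$ and $\theta_\alpha=\theta$ on $\Gamma$.
\end{defn}

\begin{prop}\label{prop:refl}
If $\theta$ has a $J$-conservative realization on $\Gamma$, then
\begin{equation}\label{eq:refl}
\theta^\#\theta=I_{\h U},\qquad\theta\theta^\#=I_{\h Y}
\qquad\text{on }\Gamma\cap\Gamma^*.
\end{equation}
\end{prop}
\begin{proof}
Let $z\in\Gamma\cap\Gamma^*$. By \eqref{eq:cons},
$(z^*\tu G)^*J_2(z\tu G)=J_1$. The operator $z\tu G$ sends $(x,u)$ to
$(x,\theta(z)u)$ when $x=(I-z\tu A)^{-1}z\tu Bu$. Pairing this with the same
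relation at $z^*$ gives
$\langle\theta(z)u,\theta(z^*)u'\rangle=\langle u,u'\rangle$. The second
identity follows by applying the first to the system with operators $G_k^*$,
whose transfer function is $\theta(\bar z)^*$.
\end{proof}

The first two theorems are the sharp global forms of the two main theorems
of \cite{KV}.

\begin{thm}\label{thm:dil}
Let $\Gamma$ be pseudoconvex. Every system $\alpha$ has a $J$-conservative
dilation $\widetilde\alpha$ with
$\rho(\widetilde\alpha)\cap\Gamma=\rho(\alpha)\cap\Gamma$ if and only if
$\Gamma\cap\Gamma^*=\emptyset$.
\end{thm}

\begin{thm}\label{thm:dom}
For any $\Gamma$ the following are equivalent:
\begin{description}
\item[(i)] every $\theta$, for all $\h U$ and $\h Y$, has a $J$-conservative
realization on $\Gamma$;
\item[(ii)] every scalar $\theta$ has a $J$-conservative realization on
$\Gamma$;
\item[(iii)] the envelope of holomorphy of $\Gamma$ is a domain
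$\widehat\Gamma\subset\C^N$, and
$\widehat\Gamma\cap\widehat\Gamma^*=\emptyset$.
\end{description}
\end{thm}

Thus (i) holds for every pseudoconvex $\Gamma$ contained in the unit
polydisk, in $\{|z_1|<1\}$, or in $\{|z_1\cdots z_N|<1\}$. It holds for the
Euclidean ball of radius $R$ about $0$ exactly when $R\le\sqrt N$.

We turn to individual functions.

\begin{thm}\label{thm:stein}
Suppose that $\Gamma\cup\Gamma^*$ is Stein. Then $\theta$ has a
$J$-conservative realization on $\Gamma$ if and only if \eqref{eq:refl}
holds.
\end{thm}

Without the Stein hypothesis, points of indeterminacy give a further
obstruction.

\begin{defn}
Let $\varphi$ be a scalar meromorphic function on a symmetric domain
$\Omega\subset\Sp$, with $\varphi\varphi^\#=1$. Write locally $\varphi=q/p$
with $p,q$ coprime, and let $\h J$ be the sheaf of ideals $(p,q)$. We call
$\varphi$ \emph{linked} if there is a coherent sheaf of ideals
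$\h I\supset\h J$ on $\Omega$, with stalks of projective dimension at most
one, such that
\[
\h J:\h I=\h I^\#.
\]
\end{defn}

Here $(q)=(p)^\#$, so $\h J^\#=\h J$. In geometric terms, the indeterminacy
locus is required to split, with multiplicities, into a Cohen--Macaulay
subspace and its reflection. We say that a scalar $\theta$ is \emph{rational
in $z_k$} if, for all sufficiently small values of the other variables, its
germ at $z_k=0$ is rational.

\begin{thm}\label{thm:scal}
Let $\h U=\h Y=\C$. Suppose that $\theta$ is not rational in any one of the
variables, or that $\Gamma$ lies in a symmetric Stein open subset of $\Sp$.
Then $\theta$ has a $J$-conservative realization on $\Gamma$ if and only if
at least one of the following holds:
\begin{description}
\item[(a)] $\theta$ extends holomorphically to a pseudoconvex domain in
$\C^N$ that is disjoint from its reflection;
\item[(b)] $\theta$ extends to a meromorphic function on a symmetric Stein
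domain $\Omega\supset\Gamma$, and the extension satisfies
$\theta\theta^\#=1$ and is linked.
\end{description}
\end{thm}

\begin{cor}\label{cor:wind}
For $N=2$, the requirement in {\rm(b)} that $\theta$ be linked can be
replaced by the following: $\theta$ has winding number zero along a small
circle in $\T^2$ around each of its points of indeterminacy in
$\Omega\cap\T^2$.
\end{cor}

\begin{exa}
For $N\ge2$, condition \eqref{eq:refl} is not sufficient, even on a
pseudoconvex domain. Let
\[
\theta(z)=\frac qp=\frac{z_1+z_2+z_1z_2}{1+z_1+z_2},\qquad
\Gamma=\{z:\ p(z)\ne0,\ z_k\ne1\text{ for all }k\}.
\]
Then \eqref{eq:refl} holds, and $\Gamma$ lies in the symmetric Stein set
$\{z\in\Sp:z_k\neq1\text{ for all }k\}$. Condition (a) fails because
$\Gamma$ meets $\T^N$. Near
$\zeta=(e^{2\pi i/3},e^{-2\pi i/3},-1,\ldots,-1)$ the set
$\Gamma\cup\Gamma^*$ omits only $\{p=q=0\}$, which has codimension two.
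Hence any $\Omega$ as in (b) contains $\zeta$. The differentials $dp,dq$ are
independent at $\zeta$, so $\h J_\zeta$ is prime. Thus
$\h J_\zeta:\h I_\zeta$ is the whole ring if $\h I_\zeta=\h J_\zeta$, and is
$\h J_\zeta$ otherwise. It never equals $\h I_\zeta^\#$, so (b) fails too.
\end{exa}

\begin{rem}
Two cases of the problem for individual functions are not settled here. One
is that of non-scalar functions when $\Gamma\cup\Gamma^*$ is not Stein. The
other is that of scalar functions rational in some variable, when $\Gamma$
lies in no symmetric Stein set. In the latter case positivity conditions
appear. If $\rho(\alpha)$ contains the closed unit polydisk, then
$A=\sum A_k$ has spectral radius less than one and $J-A^*JA\ge0$. This
forces $J=I$, so $\theta_\alpha$ belongs to the Agler--Schur class
\cite{K1}.
\end{rem}

\section{Proofs of the main results}\label{sec:proofs}
Put $\beta(z)=\prod_k(1+|z_k|^2)$. On $\Sp$ we use the K\"ahler form
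$\omega=i\partial\bar\partial\log\beta$, the finite measure $dV$ with
Lebesgue density $\beta^{-2}$, and the chordal distance
\[
d(z,w)^2=\sum_k\frac{|z_k-w_k|^2}{(1+|z_k|^2)(1+|w_k|^2)} .
\]
Write vectors of $\C^{2N}$ as $(a,b)$ with $a,b\in\C^N$, and set
\[
\tau(z)=\{(a,b):a_k=z_kb_k\text{ for all }k\}\qquad(z\in\Sp),
\]
where the $k$-th condition means $b_k=0$ if $z_k=\infty$. This is a
holomorphic family of $N$-dimensional subspaces. With $\sigma(a,b)=(-a,b)$
we have
\begin{equation}\label{eq:tau}
\sigma\tau(z)=\tau(z^*)^\perp .
\end{equation}

\begin{lem}\label{lem:weight}
Let $W\subset\Sp$ be a Stein open set and $\phi$ a continuous real function
on $W$. There is a smooth $\delta:W\to(0,1]$ such that
$\delta\le e^{-\phi}$, $i\partial\bar\partial(-\log\delta)\ge\omega$, and
the extension of $\delta$ by zero is Lipschitz on $\Sp$.
\end{lem}
\begin{proof}
Let $v\ge1$ be a smooth strictly plurisubharmonic exhaustion of $W$. Choose
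an increasing function $a(t)\ge t$ on $[1,\infty)$ such that
\[
a(v)\ge\phi,\qquad e^{a(v)/2}\ge|\nabla v|,\qquad
\frac{a(v)}v\,i\partial\bar\partial v\ge\omega .
\]
Put $c_j=2^{-j}/a(j+1)$ and $\eta(s)=\sum_{j\ge1}(1-e^{-c_js})$. Then $\eta$
is a smooth increasing concave bijection of $[0,\infty)$, and
$\eta'(s)\ge c_1e^{-s/2}$. For an integer $n\ge0$ and $n+1\le t<n+2$,
\[
\eta(a(t))\le n+a(n+2)\sum_{j>n}c_j\le t .
\]
Hence the convex function $\chi=\eta^{-1}$ satisfies $\chi(t)\ge a(t)$ and
$a(t)/t\le\chi'(t)\le c_1^{-1}e^{\chi(t)/2}$ for $t\ge1$. The function
$\delta=e^{-\chi(v)}$ satisfies the two required inequalities. It tends to
zero at $\partial W$ and $|\nabla\delta|\le c_1^{-1}$, so its extension is
Lipschitz.
\end{proof}

Fix a Stein open set $W\subset\Sp$, a Hilbert space $\h E$, and a
holomorphic function $g:W\to L(\h E)$. By (B) there is a holomorphic
projection $\pi(w)$ of $\C^{2N}$ onto $\tau(w)$, $w\in W$. Take $\delta$ as
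in Lemma~\ref{lem:weight} with $\delta\|\pi\|^2(1+\|g\|^2)\le1$, and put
$d\mu=\delta^{2N+2}dV$. Define two Hilbert spaces of holomorphic functions
on $W$, square integrable with respect to $\mu$:
\begin{itemize}
\item $H$ consists of the $\C^{2N}$-valued $f$ with $f(w)\in\tau(w)$ for all
$w$;
\item $E$ consists of the $L(\C^{2N})$-valued $e$ such that
$\ran e(w)\subset\tau(w)$ and $e(w)$ acts on $\tau(w)$ as a scalar
$\varepsilon(e)$ independent of $w$.
\end{itemize}
Then $\pi\in E$, the functional $\varepsilon$ is bounded, and
$M(\xi\otimes e)=e(\cdot)\xi$ defines a bounded operator
$M:\C^{2N}\otimes E\to H$. By construction,
\begin{equation}\label{eq:eval}
(Mx)(z)=(I\otimes\varepsilon)x\qquad(x\in\tau(z)\otimes E).
\end{equation}
The next lemma is a Hefer type decomposition. It is essential that the same
space $H$ occurs on both sides.

\begin{lem}\label{lem:div}
There is a bounded operator $\Delta:H\to H\otimes E$ such that
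$M\big((\Delta f)(z)\big)=f$ for all $f\in H$ and $z\in W$.
\end{lem}
\begin{proof}
The pairs $(f,F)\in H\oplus(H\otimes E)$ with $M(F(z))=f$ for all $z$ form a
closed subspace. It suffices to show that this subspace projects onto $H$,
since a bounded surjection of Hilbert spaces has a bounded right inverse.

Fix $f\in H$ and put $R(z,w)=f(w)-\pi(w)f(z)=\pi(w)(f(w)-f(z))$. We claim
that
\begin{equation}\label{eq:int}
\iint|R(z,w)|^2d(z,w)^{-2N-1}\,d\mu(z)\,d\mu(w)<\infty .
\end{equation}
Choose $c>0$ so small that, for all $z\in W$, the ball $B_z$ of radius
$4c\delta(z)$ about $z$ lies in $W$ and
$\frac12\le\delta/\delta(z)\le2$ on it. Where
$d(z,w)\ge c\max(\delta(z),\delta(w))$, the integrand is at most a constant
times
\[
|f(w)|^2\delta(z)^{-2N-1}+|f(z)|^2\delta(w)^{-2N-2},
\]
which is integrable. On the remaining set $d(z,w)<2c\delta(z)$, and Cauchy's
estimates give
\[
|R(z,w)|^2\le C\,d(z,w)^2\,\delta(z)^{-2N-3}\int_{B_z}|f|^2dV .
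\]
Since $\int_{B_z}d(z,w)^{1-2N}d\mu(w)\le C\delta(z)^{2N+3}$, this set
contributes at most a constant times
\[
\int_W\int_{B_z}|f|^2\,dV\,d\mu(z)\le
C\int_W\int_{B_z}|f|^2\,d\mu\,dV(z)<\infty .
\]
This proves \eqref{eq:int}.

On $W\cap\C^N$ the space $\tau(w)$ has the orthogonal basis $\iota_k(w)$,
where $\iota_k(w)$ has $a_k=w_k$, $b_k=1$, and all other entries zero. Write
$R=\sum_lR_l(z,w)\iota_l(w)$. Apply (C) to $R_l$ on $(W\cap\C^N)^2$, with
$g_k=z_k-w_k$, $m=N-\frac12$, and
\[
e^{\psi_k}=\frac{\beta(z)\beta(w)}{(1+|z_k|^2)(1+|w_k|^2)},\qquad
e^{-\psi}=(1+|w_l|^2)\big(\beta(z)\beta(w)\big)^{m-1}
\big(\delta(z)\delta(w)\big)^{2N+2}.
\]
The function $\psi$ is plurisubharmonic by Lemma~\ref{lem:weight}. We have
$\gamma=\beta(z)\beta(w)d(z,w)^2$, so the integrability hypothesis follows
from \eqref{eq:int}. As $d$ is bounded, we obtain
$R_l=\sum_k(z_k-w_k)R_{kl}$ with
\[
\iint|R_{kl}|^2(1+|z_k|^2)(1+|w_k|^2)(1+|w_l|^2)\,d\mu\,d\mu<\infty .
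\]
Let $o_k(w)$ be the functional $(a,b)\mapsto a_k-w_kb_k$. It vanishes on
$\tau(w)$, and $o_k(w)\iota_k(z)=z_k-w_k$. The function
\[
F_0(z,w)=\sum_{k,l}R_{kl}(z,w)\;\iota_k(z)\otimes\iota_l(w)o_k(w)
\]
is square integrable, so it extends holomorphically across the hypersurfaces
at infinity to $W\times W$. Its values lie in the tensor product of
$\tau(z)$ with the space of maps into $\tau(w)$ that vanish on $\tau(w)$.
Thus $F_0\in H\otimes E$, and $M(F_0(z))=R(z,\cdot)$. We may take
$F=f\otimes\pi+F_0$.
\end{proof}

\begin{lem}\label{lem:lin}
There are Hilbert spaces $X,X'$ and bounded operators
\[
T:\C^{2N}\otimes X\to X',\qquad\Phi:\h E\to X',\qquad
\Psi:\C^{2N}\otimes X\to\h E
\]
such that, for every $z\in W$, the restriction $T_z$ of $T$ to
$\tau(z)\otimes X$ is invertible and $g(z)=\Psi T_z^{-1}\Phi$.
\end{lem}
\begin{proof}
Multiply the norm of $E$ by a small constant so that $\|\Delta\|<1$. Put
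$\h G=\C^{2N}\otimes\h E$ and
\[
\h F=\bigoplus_{n\ge0}E^{\otimes n}\otimes\h G=\h G\oplus(E\otimes\h F).
\]
Tensor $\Delta$, $M$ and $\varepsilon$ with $I_{\h F}$, regard
$E\otimes\h F$ as a subspace of $\h F$, and let the last two operators
vanish on the $\h G$-summand. This gives operators
\[
\widetilde\Delta\in L(H\otimes\h F),\qquad
\widetilde M:\C^{2N}\otimes\h F\to H\otimes\h F,\qquad
\widetilde\varepsilon\in L(\h F),
\]
with $\|\widetilde\Delta\|<1$. By Lemma~\ref{lem:div} and \eqref{eq:eval},
\begin{equation}\label{eq:two}
\widetilde M\big((\widetilde\Delta f)(z)\big)=f,\qquad
(\widetilde Mx)(z)=(I\otimes\widetilde\varepsilon)x
\end{equation}
for $f\in H\otimes\h F$ and $x\in\tau(z)\otimes\h F$. In particular,
$\widetilde\Delta$ is left invertible and has closed range. Let
$X=\ker(I-\widetilde\varepsilon)$ and
$X'=(H\otimes\h F)/\ran\widetilde\Delta$, and let $T$ be induced by
$\widetilde M$.

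Fix $z\in W$ and $v\in H\otimes\h F$. We show that the equation
\begin{equation}\label{eq:fock}
\widetilde Mx-\widetilde\Delta f=v
\end{equation}
has exactly one solution with $x\in\tau(z)\otimes X$ and
$f\in H\otimes\h F$. Evaluate it at $z$, and then apply $\widetilde M$. By
\eqref{eq:two}, any solution satisfies
\begin{equation}\label{eq:sol}
x=(\widetilde\Delta f)(z)+v(z),\qquad
(I-\widetilde\Delta)f=v-\widetilde M(v(z)).
\end{equation}
Since $I-\widetilde\Delta$ is invertible, this proves uniqueness.
Conversely, define $f$ and $x\in\tau(z)\otimes\h F$ by \eqref{eq:sol}. Then
$\widetilde Mx=f+\widetilde M(v(z))$, so \eqref{eq:fock} holds. Evaluating
it at $z$ gives $(I\otimes\widetilde\varepsilon)x=x$, that is,
$x\in\tau(z)\otimes X$. Hence $T_z$ is invertible.

If $v\in H\otimes\h G$, then by \eqref{eq:sol} the component of $x$ in
$\C^{2N}\otimes\h G$ is $v(z)$. Let $(\epsilon_j)$ be the standard basis of
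$\C^{2N}$. For $e\in\h E$, let $\Phi e$ be the class of
$\sum_j\pi(\cdot)\epsilon_j\otimes\epsilon_j\otimes g(\cdot)e
\in H\otimes\h G$. The operator $\Phi$ is bounded by the choice of $\delta$.
Let $\Psi$ take the component in $\C^{2N}\otimes\C^{2N}\otimes\h E$,
contract the first two factors, and divide by $N$. Then
$\Psi T_z^{-1}\Phi=N^{-1}\operatorname{tr}\pi(z)\,g(z)=g(z)$.
\end{proof}

We now bring in the conservation law. For a Hilbert space $\h R$, possibly
zero, let $\h K=\h R\oplus\h R\oplus\h U\oplus\h Y$ be the Krein space with
\[
[k,k]=\langle J_{\h K}k,k\rangle=2\re\langle r,s\rangle+\|u\|^2-\|y\|^2,
\qquad k=(r,s,u,y).
\]
A holomorphic family of subspaces $\h L(z)\subset\h K$ over a symmetric open
set is \emph{Lagrangian} if $\h L(z^*)=\h L(z)^{[\perp]}$ for all $z$.

\begin{prop}\label{prop:lag}
Let $\h L$ be a Lagrangian family over a symmetric Stein open set
$W\supset\Gamma$. Suppose that, for each $z\in\Gamma$, the map
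$k\mapsto(r,u)$ is a bijection of $\h L(z)$ onto $\h R\oplus\h U$, and that
$y=\theta(z)u$ whenever $k\in\h L(z)$ and $r=0$. Then $\theta$ has a
$J$-conservative realization on $\Gamma$.
\end{prop}
\begin{proof}
\textbf{Step 1: an energy identity.} By (B), choose a holomorphic projection
$\Pi_0$ onto $\h L$. Then $I-J_{\h K}\Pi_0^\#J_{\h K}$ is also a projection
onto $\h L$. The mean $\Pi$ of these two is a projection onto $\h L$ with
$J_{\h K}\Pi^\#J_{\h K}=I-\Pi$. Let $\h E$ be the space of square summable
sequences $(k_n)_{n\ge0}$ in $\h K$, and let $g=\frac13J_{\h K}\Pi$ act on it
termwise. Then
\[
g-g^\#=\tfrac13J_{\h K}(2\Pi-I).
\]
Apply Lemma~\ref{lem:lin} to $g$. To a triple
$((k_n),\xi,\eta)\in\h E\oplus(\C^{2N}\otimes X)\oplus X'$ attach
\[
e=(k_n+k_{n+1})_n,\qquad f=(J_{\h K}(k_n-k_{n+1}))_n,\qquad
\xi'=\sigma(\Psi^*e-T^*\eta),
\]
and write $k_0=(r,s,u,y)$. Let $\Lambda$ be the closed subspace of triples
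with
\begin{equation}\label{eq:net}
T\xi=\Phi e,\qquad \Psi\xi-\Phi^*\eta=f,\qquad r=0 .
\end{equation}
On $\Lambda$, a telescoping sum and \eqref{eq:net} give
\[
\|u\|^2-\|y\|^2=[k_0,k_0]=\re\langle f,e\rangle
=\re\langle\xi,\Psi^*e-T^*\eta\rangle=\re\langle\xi,\sigma\xi'\rangle .
\]
Write $\xi=(a,b)$ and $\xi'=(a',b')$ with entries in $X^N$. Let $\h V$ be
the Krein space $X^N\oplus X^N$ with quadratic form
$\re\langle a,a'\rangle$, and put $x_-=(a,a')$, $x_+=(b,b')$. The identity
becomes
\begin{equation}\label{eq:energy}
[x_-,x_-]+\|u\|^2=[x_+,x_+]+\|y\|^2 .
\end{equation}
Let $P_k$ be the projection of $\h V$ onto the $k$-th coordinate of both
copies of $X^N$. These projections are selfadjoint in the Krein space
$\h V$. Put $Z=\sum z_kP_k$.

\textbf{Step 2: solvability.} Fix $z\in W$ and prescribe the classes of
$\xi$ and $\xi'$ modulo $\tau(z)\otimes X$. For each $e$, the first equation
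in \eqref{eq:net} determines a unique $\xi$, because $T_z$ is invertible. By
\eqref{eq:tau}, prescribing the class of $\xi'$ means prescribing the
orthogonal projection of $\Psi^*e-T^*\eta$ onto $\tau(z^*)\otimes X$. This
determines a unique $\eta$, because $(T_{z^*})^*$ is invertible. For these
vectors,
\[
\Psi\xi-\Phi^*\eta=(g(z)-g^\#(z))e+c,
\]
where $c\in\h E$ depends only on the two classes, and does so linearly. The
second equation in \eqref{eq:net} therefore reads
\[
\Pi(z)(k_n-2k_{n+1})+(I-\Pi(z))(2k_n-k_{n+1})=\tfrac32J_{\h K}c_n
\qquad(n\ge0).
\]
Its component in $\ker\Pi(z)$ has a unique square summable solution. Its
component in $\h L(z)$ has exactly one such solution for each initial value.
So the solutions are parametrized by $k_0$, which runs over a coset of
$\h L(z)$. This coset is $\h L(z)$ itself if both classes are zero.

For $z\in\Gamma$, prescribing the two classes means prescribing $x_--Zx_+$.
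By the hypothesis on $\h L(z)$, the map
\begin{equation}\label{eq:bij}
\Lambda\to\h V\oplus\h U,\qquad((k_n),\xi,\eta)\mapsto(x_--Zx_+,u),
\end{equation}
is bijective, and $y=\theta(z)u$ whenever $x_-=Zx_+$. For $z=\infty$,
prescribing the classes means prescribing $x_+$. The space $\h L(0)$ is
complementary to $\{r=0,\,u=0\}$. Taking orthogonal companions, we see that
$\h L(\infty)$ is complementary to $\{r=0,\,y=0\}$. So $(x_+,y)$ defines a
bijection $\Lambda\to\h V\oplus\h Y$.

Together with \eqref{eq:bij} at $z=0$ and \eqref{eq:energy}, this shows that
$(x_-,u)\mapsto(x_+,y)$ is a bounded unitary operator of Krein spaces,
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}:\h V\oplus\h U\to\h V\oplus\h Y .
\]
By \eqref{eq:bij}, for all $z\in\Gamma$ the operator $I-ZA$, and hence
$I-AZ$, is invertible, and $\theta(z)=D+CZ(I-AZ)^{-1}B$.

\textbf{Step 3: passage to a multiparametric system.} Here we adapt a device
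from \cite{KV}. Since $D=\theta(0)=0$, the operator $B$ is isometric. Hence
$\h X=(B\h U)^{[\perp]}$ is a Krein space, and $(x,u)\mapsto x+Bu$ is
unitary from $\h X\oplus\h U$ onto $\h V$. The column $\binom AC$ is unitary
from $\h V$ onto $\h X\oplus\h Y$. Give $\h X$ the Hilbert norm defined by
one of its canonical symmetries $J$, and set
\[
G_k\binom xu=\binom ACP_k(x+Bu).
\]
For $z\in\T^N$ the operator $Z$ is unitary in $\h V$, so this system
$\alpha$ is $J$-conservative. We have $z\tu A=AZ|\h X$ and
$\ran A\subset\h X$. Therefore $\Gamma\subset\rho(\alpha)$, and
\[
\theta_\alpha(z)=CZB+CZ(I-AZ)^{-1}AZB=\theta(z)\qquad(z\in\Gamma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Necessity is Proposition~\ref{prop:refl}. For sufficiency take $\h R=0$ and
\[
\h L(z)=\{(u,\theta(z)u):u\in\h U\}\ \text{ on }\Gamma,\qquad
\h L(z)=\{(\theta^\#(z)y,y):y\in\h Y\}\ \text{ on }\Gamma^* .
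\]
By \eqref{eq:refl} the two definitions agree on $\Gamma\cap\Gamma^*$. The
family is Lagrangian, and Proposition~\ref{prop:lag} applies with
$W=\Gamma\cup\Gamma^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Assume (iii). Every $\theta$ extends to $\widehat\Gamma$. The set
$\widehat\Gamma\cup\widehat\Gamma^*$ is a disjoint union of two Stein
domains, and \eqref{eq:refl} is vacuous. So Theorem~\ref{thm:stein} gives
(i), which implies (ii).

Assume (ii), and let $j:\widehat\Gamma\to\C^N$ be the envelope of holomorphy
as a Riemann domain. Let $\alpha$ realize a scalar $\theta$ on $\Gamma$. The
function $(I-z\tu A)^{-1}$ extends to $\widehat\Gamma$, and by the identity
theorem the extension is inverse to $I-j(\cdot)\tu A$. Hence
$j(\widehat\Gamma)\subset\rho(\alpha)$, and the extension of $\theta$ is
$\theta_\alpha\circ j$. Holomorphic functions vanishing at $0$ separate the
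points of $\widehat\Gamma$, so $j$ is injective. In particular, $\theta=0$
has a $J$-conservative realization on $\widehat\Gamma$, and
Proposition~\ref{prop:refl} gives
$\widehat\Gamma\cap\widehat\Gamma^*=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dil}]
A dilation has the same transfer function near $0$ as the original system
\cite{K2}. So necessity follows from Proposition~\ref{prop:refl}, applied to
a dilation of the system with $\tu G=0$ and $\h U=\h Y=\C$.

For sufficiency we follow \cite{K2,KV} in realizing the linear function
$z\tu G$. By Theorem~\ref{thm:dom} it has a $\check J$-conservative
realization $\check\alpha$ on $\Gamma$, with a state space $\check{\h X}$
and outer spaces $\h X\oplus\h U$, $\h X\oplus\h Y$. Comparing homogeneous
terms gives $\check{\tu D}=\tu G$ and
$z\check{\tu C}(z\check{\tu A})^nz\check{\tu B}=0$ for all $z$ and $n\ge0$.
Regard the operators $\check G_k$ as those of a system $\widetilde\alpha$
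with state space $\check{\h X}\oplus\h X$. It is
$(\check J\oplus I)$-conservative. It is a dilation of $\alpha$, with
\[
\h D_z=\bigvee_{n\ge0}\ran\,(z\check{\tu A})^nz\check{\tu B},\qquad
\h D_{*,z}=\check{\h X}\ominus\h D_z .
\]
For $z\in\Gamma$ the block $I-z\check{\tu A}$ of $I-z\widetilde{\tu A}$ is
invertible, and its Schur complement is
$I-P_{\h X}\theta_{\check\alpha}(z)|\h X=I-z\tu A$. Hence
$\rho(\widetilde\alpha)\cap\Gamma=\rho(\alpha)\cap\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scal}]
\textbf{Necessity.} Let $\alpha$ be a $J$-conservative realization of
$\theta$ on $\Gamma$. Put $\h V=\h X\oplus\C$, with the $J_1$-metric, and
$G=\sum G_k$. By \eqref{eq:cons}, $G$ is unitary in $\h V$, and the
operators $P_k=G^{-1}G_k=J_1G_k^*J_2G_k$ are mutually orthogonal selfadjoint
projections in $\h V$ with sum $I$. Give $\h V^2$ the quadratic form
$[b,b]-[a,a]$, and put
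\[
\h T(z)=\{(a,b)\in\h V^2:P_ka=z_kP_kb\text{ for all }k\}\qquad(z\in\Sp).
\]
As in \eqref{eq:tau}, $\h T(z)^{[\perp]}=\h T(z^*)$. Let
\[
\h M=\Big\{\Big(G^{-1}\binom xy,\binom xu\Big):x\in\h X,\ u,y\in\C\Big\}.
\]
On $\h M$ the form is $|u|^2-|y|^2$. The companion $\h M^{[\perp]}$ is the
subspace $\h M_0=\{u=y=0\}$ of $\h M$, and the subspaces $\{u=0\}$ and
$\{y=0\}$ of $\h M$ are companions of each other.

For a closed subspace $\h S\subset\h V^2$, let
$R_{\h S}(z):\h S\to\h V^2/\h T(z)$ be the natural map. Locally it is a
holomorphic operator function. For finite $z$, the map $R_{\h M}(z)$ can be
identified with
\[
(x,u,y)\mapsto\binom xy-z\tu G\binom xu .
\]
Thus, for $z\in\rho(\alpha)$, its restriction to $\{u=0\}$ is invertible,
and $y=\theta_\alpha(z)u$ on its kernel.

The adjoint of $R_{\h S}(z^*)$ is the natural map
$\h T(z)\to\h V^2/\h S^{[\perp]}$. After adding identity summands, both this
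map and $R_{\h S^{[\perp]}}(z)$ are equivalent to the addition map
$\h S^{[\perp]}\times\h T(z)\to\h V^2$. Here equivalence means
multiplication on both sides by locally defined invertible holomorphic
functions. Therefore
\begin{equation}\label{eq:dual}
R_{\h S}^\#\text{ and }R_{\h S^{[\perp]}}\text{ are locally equivalent, up
to identity summands.}
\end{equation}

Let $W$ be a symmetric Stein open set containing $\Gamma$ if there is one,
and $W=\Sp$ otherwise. Consider the set of $z\in W$ where $R_{\h M}(z)$ is
Fredholm. It is symmetric by \eqref{eq:dual}, since $\dim\h M/\h M_0=2$. It
is locally pseudoconvex by (A), applied in the Calkin algebra (if
$\dim\h X<\infty$, it is all of $W$). Let $\Omega_0$ be its component
containing $\Gamma$. If $\Omega_0\cap\Omega_0^*=\emptyset$, the component of
$\rho(\alpha)\cap W$ containing $\Gamma$ lies in $\Omega_0$ and gives (a).
So assume that $\Omega_0=\Omega_0^*$.

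On $\Omega_0$ the index of $R_{\h M}$ is $1$. Near any point of $\Omega_0$,
take the Schur complement of an invertible block of $R_{\h M_0}$ of finite
codimension. This reduces $R_{\h M}$ to a holomorphic $n\times(n+1)$ matrix
$(r_0\,|\,c_u\,|\,c_y)$, whose last two columns correspond to $u$ and $y$.
Put $p=\det(r_0\,|\,c_y)$ and $q=-\det(r_0\,|\,c_u)$. Let $\h I$ and $\h I'$
be the ideals of maximal minors of the whole matrix and of $r_0$.

The ideals $\h I,\h I',(p),(q)$ are Fitting ideals of the cokernel sheaves
of $R_{\h S}$ for $\h S=\h M$, $\h M_0$, $\{u=0\}$, $\{y=0\}$. So they are
globally defined, and \eqref{eq:dual} gives $\h I^\#=\h I'$ and
$(p)^\#=(q)$. The function $p$ has no zeros in $\Gamma$. Where $p\ne0$, the
ratio $y/u$ on $\ker R_{\h M}(z)=\h M\cap\h T(z)$ is $q/p$. Thus $q/p$ is a
meromorphic extension of $\theta$ to $\Omega_0$. It satisfies
$\theta\theta^\#=1$, because $\h T(z)$ is orthogonal to $\h T(z^*)$.

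We check that $\Omega_0$ is Stein. If $W$ is Stein, this follows from (A).
Otherwise $\theta$ is not rational in any variable, and by (A) it suffices
to exclude coordinate spheres. If $\Omega_0$ contained one in the direction
$z_k$, it would contain all nearby parallel ones. On almost all of these,
$\theta$ would be rational of degree at most some fixed $m$. The Wronskian
in $z_k$ of the functions $z_k^j$ and $z_k^j\theta$, $0\le j\le m$, would
then vanish identically on $\Omega_0\cap\C^N$. This would make $\theta$
rational in $z_k$, a contradiction.

The analytic set $\{p=q=0\}$ is symmetric and misses $\Gamma$. Remove from
$\Omega_0$ the irreducible components of this set that have codimension one.
What remains is a symmetric Stein domain $\Omega\supset\Gamma$ on which
$p,q$ are coprime. By (D), applied to the transposed matrix, the stalks of
$\h I$ have projective dimension at most one and
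$(p,q):\h I=\h I'=\h I^\#$. This is (b).

\textbf{Sufficiency.} Case (a) follows from Theorem~\ref{thm:dom}. Assume
(b), and let $\h P$ be the polar hypersurface of $\theta$ in $\Omega$. The
sheaf $\h N=p^{-1}\h I$ is a coherent sheaf of meromorphic germs. It
contains $1$ and $\theta$, and its sections are holomorphic off $\h P$. By
Theorem A it is generated by a sequence of global sections
$\nu=(\nu_1,\nu_2,\ldots)$.

Cover $\Omega$ by countably many balls $O_i$, each relatively compact in a
ball on which finitely many $\nu_j$ generate $\h N$. By Theorem B, every
$\nu_j$ is a combination of these, with bounded holomorphic coefficients on
$O_i$. Multiply $\nu_j$ by a positive constant that makes the coefficients
at most $2^{-j}$ for all $i\le j$. Then $\nu$ is a holomorphic
$L(\ell^2,\C)$-valued function off $\h P$. Moreover, near any pair
$\{z_0,z_0^*\}$ there are an $n$ and an invertible holomorphic
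$L(\ell^2)$-valued function $Q$ such that $\nu_1,\ldots,\nu_n$ generate
$\h N$ and $\nu Q=(\nu_1,\ldots,\nu_n,0,0,\ldots)$.

Take $\h R=\ell^2$. Call a Lagrangian family \emph{adapted} if, off $\h P$,
it has the form
\begin{equation}\label{eq:adapt}
\h L=\{(r,\ vu+Sr,\ u,\ \theta u+\nu r):r\in\h R,\ u\in\C\}
\end{equation}
with holomorphic $v$ and $S$. Since $\Gamma\cap\h P=\emptyset$,
Proposition~\ref{prop:lag} reduces our task to finding an adapted family
over $\Omega$.

\emph{Local construction.} We work with germs at $\{z_0,z_0^*\}$. The map
\[
(r,s,u,y)\mapsto(Qr,(Q^\#)^{-1}s,u,y)
\]
carries families adapted to $\nu Q$ to families adapted to $\nu$. In the
coordinates beyond the $n$-th we can use the constant family $s=0$. So we
may assume that $\h R=\C^n$ and $\nu=(\nu_1,\ldots,\nu_n)$.

The module of holomorphic solutions of $y=\theta u+\nu r$ is free of rank
$n+1$, by the hypothesis on projective dimension. Write a basis as the
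columns of a matrix, denoted by $(r;u;y)$. By (D), its signed maximal minors
are $(p\nu,q,-p)$ up to a common factor, which is a unit because $p,q$ are
coprime. We may thus assume that $\det(r;u)=p$ and $\det(r;y)=q$. Define the
meromorphic column $\lambda$ by $c\lambda=q^{-1}\det(r;c)$ for all rows $c$.
Then $r\lambda=0$, $y\lambda=1$ and $u\lambda=\theta^\#$, so
\[
\lambda^\#r^\#=0,\qquad\lambda^\#y^\#=1,\qquad\lambda^\#u^\#=\theta .
\]
By (D), the entries of $q\lambda$ generate $\h J:\h I=\h I^\#$. Hence the
entries of $\lambda^\#$ generate $\h N$. Again by (D), the relations among
them are generated by the columns of $r^\#$.

Choose a holomorphic matrix $t$ with $\lambda^\#t=\nu$. Then
$\lambda^\#(y^\#y-u^\#u-tr)=y-\theta u-\nu r=0$. So, for some holomorphic
$t_1$,
\[
y^\#y-u^\#u=tr+r^\#t_1^\#=t_1r+r^\#t^\# ,
\]
where the second equality follows by applying $\#$. Multiplying by
$\lambda^\#$ gives $\nu r=\lambda^\#t_1r$. Since $r$ has generic rank $n$,
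we get $\lambda^\#t_1=\nu$. Thus $s=\frac12(t+t_1)^\#$ satisfies
\begin{equation}\label{eq:neutral}
s^\#r+r^\#s+u^\#u-y^\#y=0,\qquad\lambda^\#s^\#=\nu .
\end{equation}
As $\nu$ generates $\h N$, every holomorphic column of length $n+1$ is a
combination of the columns of $s^\#$ and $r^\#$. So $(r;s)$ has rank $n+1$
at every point. The columns of $(r;s;u;y)$ therefore span a holomorphic
family of subspaces of half dimension in $\C^{2n+2}$. It is Lagrangian by
\eqref{eq:neutral}, and adapted because $\det(r;u)=p$.

\emph{Gluing.} We now have adapted families $\h L_i$, with data $v_i,S_i$,
over symmetric open sets covering $\Omega$. Off $\h P\cup\h P^*$,
orthogonality of the spaces \eqref{eq:adapt} at $z$ and $z^*$ gives
\[
v_i=\nu^\#\theta,\qquad S_i+S_i^\#=\nu^\#\nu .
\]
So $h_{ij}=S_i-S_j$, which is holomorphic off $\h P$, agrees with
$-h_{ij}^\#$, which is holomorphic off $\h P^*$. The set
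$\h P\cap\h P^*=\{p=q=0\}$ has codimension at least two. Hence $h_{ij}$
extends holomorphically to the whole overlap. By (B), $h_{ij}=h_i-h_j$ with
holomorphic $h_i$. Replacing $h_i$ by $\frac12(h_i-h_i^\#)$, we may assume
that $h_i^\#=-h_i$. The substitution $s\mapsto s-h_ir$ then turns $\h L_i$
into another adapted Lagrangian family. The new families agree off $\h P$,
and by continuity on the whole of each overlap. They define the required
family over $\Omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wind}]
For $N=2$ the points of indeterminacy are isolated, and every ideal
containing a stalk of $\h J$ has projective dimension at most one. So $\h I$
may be chosen independently at each pair $\{z,z^*\}$ of such points. If
$z\ne z^*$, take $\h I_z=\h J_z$ and $\h I_{z^*}=\h O_{z^*}$.

At a point of indeterminacy $\zeta\in\T^2$, use coordinates $t$ with
$z_k=\zeta_ke^{it_k}$, in which the reflection is complex conjugation. We
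have $q=e^{2i\phi}p^\#$ with $\phi^\#=\phi$. After multiplying $p$ and $q$
by $e^{-i\phi}$, we may write $p=a+ib$ and $q=a-ib$ with real germs $a,b$.
The winding number of $\theta$ is then $-2\deg(a,b)$. By (E), the Hermitian
form $\ell(fg^\#)$ on $\h O_\zeta/\h J_\zeta$ is nondegenerate and has
signature $\deg(a,b)$. The orthogonal companion of an ideal $I$ of this
algebra is the annihilator of $I^\#$. So we must show that an ideal with
$I=I^{[\perp]}$ exists exactly when the signature is zero.

If such an ideal exists, the signature is clearly zero. Conversely, let the
signature be zero, and let $I$ be maximal among the neutral ideals. The
module $K=I^{[\perp]}/I$ has a nondegenerate form of signature zero and no
nonzero neutral submodule. Let $\mathfrak m$ be the maximal ideal. If
$\mathfrak mK\ne0$, the last nonzero module $\mathfrak m^jK$ would be
neutral, since $\mathfrak m^{2j}K=0$. So $\mathfrak mK=0$, and every
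subspace of $K$ is a submodule. Hence the form on $K$ is definite. Its
signature is zero, so $K=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ag} J.~Agler, On the representation of certain holomorphic
functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} 48 (1990),
47--66.
\bibitem{ACS} D.~Alpay, F.~Colombo and I.~Sabadini, Realizations of
holomorphic and slice hyperholomorphic functions: the Krein space case,
arXiv:1804.05255.
\bibitem{AMS} M.L.~Augat, R.T.W.~Martin and E.~Shamovich, Operator
realizations of non-commutative analytic functions, arXiv:2404.16675.
\bibitem{AI} T.Ya.~Azizov and I.S.~Iokhvidov, \emph{Linear Operators in
Spaces with an Indefinite Metric}, Wiley, 1989.
\bibitem{Bu} L.~Bungart, On analytic fiber bundles I, \emph{Topology} 7
(1968), 55--68.
\bibitem{De} J.-P.~Demailly, Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus
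d'une vari\'et\'e k\"ahl\'erienne compl\`ete, \emph{Ann. Sci. \'Ecole Norm.
Sup.} 15 (1982), 457--511.
\bibitem{DLS} A.~Dijksma, H.~Langer and H.S.V.~de~Snoo, Representations of
holomorphic operator functions by means of resolvents of unitary or
selfadjoint operators in Krein spaces, \emph{Oper. Theory Adv. Appl.} 24
(1987), 123--143.
\bibitem{DG} F.~Docquier and H.~Grauert, Levisches Problem und Rungescher
Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten, \emph{Math. Ann.} 140
(1960), 94--123.
\bibitem{Ei} D.~Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}, Springer, 1995.
\bibitem{EL} D.~Eisenbud and H.I.~Levine, An algebraic formula for the
degree of a $C^\infty$ map germ, \emph{Ann. of Math.} 106 (1977), 19--44.
\bibitem{Fu} R.~Fujita, Domaines sans point critique int\'erieur sur
l'espace produit, \emph{J. Math. Kyoto Univ.} 4 (1965), 493--514.
\bibitem{GKL} I.~Gohberg, M.A.~Kaashoek and D.C.~Lay, Equivalence,
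linearization, and decomposition of holomorphic operator functions,
\emph{J. Funct. Anal.} 28 (1978), 102--144.
\bibitem{K1} D.S.~Kalyuzhniy, Multiparametric dissipative linear stationary
dynamical scattering systems: discrete case, \emph{J. Operator Theory} 43
(2000), 427--460.
\bibitem{K2} D.S.~Kalyuzhniy, Multiparametric dissipative linear stationary
dynamical scattering systems: discrete case, II: existence of conservative
dilations, \emph{Integral Equations Operator Theory} 36 (2000), 107--120.
\bibitem{KV} D.S.~Kalyuzhniy-Verbovetzky, On $J$-conservative scattering
system realization in several variables, arXiv:math/0102157.
\bibitem{KU} S.~Kleiman and B.~Ulrich, Gorenstein algebras, symmetric
matrices, self-linked ideals, and symbolic powers, arXiv:alg-geom/9509005.
\bibitem{PS} C.~Peskine and L.~Szpiro, Liaison des vari\'et\'es
alg\'ebriques I, \emph{Invent. Math.} 26 (1974), 271--302.
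\bibitem{Sh} M.A.~Shubin, On holomorphic families of subspaces of a Banach
space, \emph{Integral Equations Operator Theory} 2 (1979), 407--420.
\bibitem{Sk} H.~Skoda, Morphismes surjectifs de fibr\'es vectoriels
semi-positifs, \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 577--611.
\bibitem{SW} A.~Stefan and A.~Welters, Extension of the Bessmertny\u{\i}
realization theorem for rational functions of several complex variables,
arXiv:2010.08088.
\bibitem{Ya} R.~Yang, Projective spectrum in Banach algebras,
arXiv:0804.0387.
\end{thebibliography}

\noindent 2020 Mathematics Subject Classification: 47A48, 47B50, 47A20,
32E10, 93C35
\end{document}
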